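\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbf P}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\sHom}{\mathcal{H}om}

\title[Quadruple Galois canonical covers]{A short proof of the
classification of quadruple Galois canonical covers of smooth surfaces
of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gallego and Purnaprajna that
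classifies quadruple Galois canonical covers of smooth surfaces of
minimal degree. Duality shows that such a cover has a local basis
$1,u,v,uv$ of eigenfunctions, and hence is given by two equations. One
inequality then yields the classification over scrolls, for both Galois
groups and for regular and irregular surfaces at once. The proof uses
neither the structure theory of abelian covers nor Kodaira vanishing,
and it is valid in every characteristic other than $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Surfaces whose canonical map is a finite cover of a surface of minimal
degree are the two-dimensional counterparts of hyperelliptic curves. For
surfaces the degree of the cover can exceed $2$, and each degree poses
its own classification problem. Degrees $2$ and $3$ go back to Horikawa
and Konno (see \cite{Ho1}, \cite{Ho2} and \cite{K}). Gallego and
Purnaprajna settled the Galois case in degree $4$, in \cite{GP2} for
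smooth targets and in \cite{GP3} for singular ones. This note gives a
short proof of the main theorem of \cite{GP2}.

The original proof first studies the push-forward of the structure sheaf
as a vector bundle. That step uses duality, Kodaira vanishing, Horrocks'
criterion and a result of \cite{GP1} on hyperplane sections. The
multiplication is then obtained from the structure theory of abelian
covers (see \cite{C} and \cite{P}). Finally, covers of scrolls are
classified in four theorems, according to the group and to whether the
surface is regular. Later, Du and Gao \cite{DuG} found equations for
abelian canonical covers of the plane. Recently Doroth\'ee and Gallego
\cite{DG} generalized the structural results of \cite{GP2} and carried
the classification of abelian canonical covers up to degree $8$. For
quadruple covers of smooth surfaces of minimal degree they refer to
\cite{GP2}.

Here is the theorem, with the case labels of \cite{GP2}. The notation is
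recalled in Section~1.

\begin{main}[Gallego--Purnaprajna]
Let $\varphi\colon X\to W$ be a finite morphism of degree $4$ from a
normal surface onto a smooth surface of minimal degree.
\begin{enumerate}
\item[A)] $\varphi$ is a Galois canonical cover with group
$\ZZ_2\times\ZZ_2$ if and only if it is the fiber product of two double
covers of $W$ whose branch divisors $D_1$, $D_2$ are as in one of the
rows \textup{A} below.
\item[B)] $\varphi$ is a Galois canonical cover with group $\ZZ_4$ if
and only if, for some $D_1$, $D_2$ as in one of the rows \textup{B}, it
factors into double covers $p_2\colon X\to X_1$ and
$p_1\colon X_1\to W$ as follows. The branch divisor of $p_1$ is $D_2$.
The branch divisor of $p_2$ is $p_1^*D_1$ plus the ramification divisor
of $p_1$, and the trace zero module of $p_2$ is
$p_1^*\cO_W(-\frac12D_1-\frac14D_2)$.
\end{enumerate}
\[
\begin{array}{l|l|l|l}
 & W & D_1 & D_2\\ \hline
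\mathrm{A.1}  &\text{linear }\PP^2      &\text{quartic}&\text{quartic}\\
\mathrm{A.2.1}&S(m-e,m),\ 0\le e\le2    &2C_0+(2m+2)f  &4C_0+(2e+2)f\\
\mathrm{A.2.2}&S(m,m)                   &(2m+2)f       &6C_0+2f\\
\mathrm{A.2.3}&S(m,m)                   &(2m+4)f       &6C_0\\
\mathrm{A.2.4}&S(m,m)                   &2C_0+(2m+4)f  &4C_0\\ \hline
\mathrm{B.1}  &\text{linear }\PP^2      &\text{conic}  &\text{quartic}\\
\mathrm{B.2.1}&S(m-e,m),\ 0\le e\le2    &(2m-e+1)f     &4C_0+(2e+2)f\\
\mathrm{B.2.2}&S(m,m)                   &(2m+4)f       &4C_0\\
\mathrm{B.2.3}&S(1,1)                   &3C_0          &2C_0+4f
\end{array}
\]
In particular, $W$ is neither the Veronese surface nor a scroll with
$e\ge3$.
\end{main}

The table gives linear equivalence classes. On the quadric $S(1,1)$
either ruling may be called $f$, as in \cite[Notation 1.1]{GP4}. The
main theorem of \cite{GP2} is the case in which $X$ has canonical
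singularities and the characteristic is $0$. The statement is the union
of Theorems \ref{plane} and \ref{scroll} below.

Two changes shorten the proof. The first concerns the self-duality of
$\varphi_*\cO_X$. In \cite[Proposition 1.3]{GP2} and
\cite[Theorem 1.4]{DG} it is used as an isomorphism of vector bundles,
by cancelling summands and taking determinants. We use that it is linear
over $\varphi_*\cO_X$, so that it controls the multiplication
(Lemma~\ref{pairing}). The equations of $X$ follow directly, with no
general description of abelian covers. The second change is to note
that, for either group, the two classes $L_1$, $L_2$ entering these
equations are represented by $\QQ$-divisors with coefficients in
$[0,\frac12]$. The four classifications over scrolls then reduce to the
single inequality \eqref{ineq}.

Some ingredients are not new. Lemma~\ref{pairing} is a sheaf version of
the homogeneous Frobenius form on a graded algebra (see \cite{DNN}). A
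distinguished character also appears in the local Gorenstein criterion
for abelian covers (see \cite{I} and \cite{AP}). The two constraints
behind \eqref{ineq}, completeness of the canonical series and
reducedness of the branch divisor along $C_0$, are those of \cite{GP2},
and a special case of the inequality occurs in the proof of Theorem 3.9
there. Our verification of the converse is essentially the one in
\cite{GP2}. No result of the papers cited in this introduction is used
in the proof.

\section{Duality for quadruple canonical covers}

\noindent\textbf{Convention.} The ground field $k$ is algebraically
closed, of characteristic different from $2$. Surfaces are projective
and integral, and double covers are flat.

\medskip
\noindent\textbf{Notation.} Throughout, $W$ is a smooth surface of
minimal degree, with hyperplane class $H$ and canonical class $K$. By
the theorem of del Pezzo (see \cite{EH}), $W$ is embedded by the
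complete series $|H|$ and is one of the following.
\begin{enumerate}
\item[1)] $\PP^2$, with $H$ of degree $1$ (linear $\PP^2$) or of degree
$2$ (the Veronese surface).
\item[2)] The scroll $S(m-e,m)$, with $e\ge0$ and $m\ge e+1$. This is
the Hirzebruch surface $\FF_e$, with fiber $f$ and a section $C_0$ such
that $C_0^2=-e$, and
\[
H=C_0+mf,\qquad K=-2C_0-(e+2)f .
\]
A class $aC_0+bf$ is effective if and only if $a,b\ge0$.
\end{enumerate}
In all cases $\operatorname{Pic}W$ is torsion free, $H^0(K)=0$ and
$H\not\sim K$.

\begin{definition}
A finite surjective morphism $\varphi\colon X\to W$ from a normal
surface is a \emph{canonical cover} if
$\omega_X\cong\varphi^*\cO_W(H)$ and $h^0(\omega_X)=h^0(H)$.
Equivalently, $\omega_X$ is an ample, base-point-free line bundle and
$\varphi$ is the morphism given by $|\omega_X|$. The cover is
\emph{Galois with group $G$} if it is the quotient map for a faithful
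action of $G$ on $X$.
\end{definition}

We need two textbook facts about a finite surjective morphism
$\varphi\colon X\to W$ from a normal surface. Put $\cA=\varphi_*\cO_X$.
First, $\cA$ is locally free, because $X$ is Cohen--Macaulay and $W$ is
smooth \cite[Theorem 23.1]{M}. Second, there is an isomorphism of
$\cA$-modules
\begin{equation}\label{duality}
\varphi_*\omega_X\cong\sHom_{\cO_W}(\cA,\omega_W)
\end{equation}
(see \cite[Exercises III.6.10 and III.7.2]{Ha}).

If $\varphi$ is Galois of degree $4$, then $\cA=\bigoplus\cA_\chi$ is
the sum of its eigensheaves, indexed by the group $G^*$ of characters of
$G$. Here $\cA_1=\cO_W$ and $\cA_\chi\cA_{\chi'}\subset\cA_{\chi\chi'}$.
Each $\cA_\chi$ is locally free, and has rank one by the normal basis
theorem.

\begin{lemma}\label{pairing}
Let $\varphi$ be a quadruple Galois canonical cover. There is a
character $\psi$ such that $\cA_\psi\cong\cO_W(K-H)$ and the
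multiplication $\cA_\chi\otimes\cA_{\chi'}\to\cA_\psi$ is an isomorphism
whenever $\chi\chi'=\psi$.
\end{lemma}

\begin{proof}
Let $\cT=\cO_W(K-H)$. By \eqref{duality} and the projection formula
there is an $\cA$-linear isomorphism $\theta\colon\cA\to\sHom(\cA,\cT)$.
Thus $\theta(x)(y)=\lambda(xy)$, where $\lambda=\theta(1)$. Taking
global sections gives
\[
\textstyle\bigoplus_\chi\operatorname{Hom}(\cA_\chi,\cT)
\cong H^0(\cO_X)=k ,
\]
so $\lambda$ vanishes on all the eigensheaves but one, say $\cA_\psi$.
Hence $\theta$ is the direct sum of the maps
$\cA_\chi\to\sHom(\cA_{\chi'},\cT)$ with $\chi\chi'=\psi$, and each of
these is an isomorphism. In other words, the composite
\[
\cA_\chi\otimes\cA_{\chi'}\longrightarrow\cA_\psi
\overset{\lambda}{\longrightarrow}\cT
\]
is an isomorphism. The three sheaves are line bundles, so both arrows
are isomorphisms.
\end{proof}

\section{Equations of quadruple Galois canonical covers}

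In this section we reduce the Theorem to a question about two divisor
classes on $W$, and we answer it for $\PP^2$.

Given classes $L_1$, $L_2$, let $u$, $v$ be the fiber coordinates on the
total space of $\cO_W(L_1)\oplus\cO_W(L_2)$. Consider the covers
$\varphi\colon X\to W$ cut out in this space by
\begin{align}
u^2&=s_1, & v^2&=s_2, & D_1&\sim2L_1, & D_2&\sim2L_2;\tag{I}\\
u^2&=s_1v, & v^2&=s_2, & D_1&\sim2L_1-L_2, & D_2&\sim2L_2.\tag{II}
\end{align}
Here $s_i$ is a nonzero section on $W$ with divisor $D_i$. In both cases
$1,u,v,uv$ is a local basis of $\varphi_*\cO_X$, so
\begin{equation}\label{split}
\varphi_*\cO_X=\cO_W\oplus\cO_W(-L_1)\oplus\cO_W(-L_2)
\oplus\cO_W(-L_1-L_2).
\end{equation}
Since $\operatorname{Pic}W$ is torsion free, the $D_i$ determine the
$L_i$:
\begin{equation}\label{half}
L_2=\tfrac12D_2,\qquad L_1=\tfrac12D_1\ \text{ in (I)},\qquad
L_1=\tfrac12D_1+\tfrac14D_2\ \text{ in (II)}.
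\end{equation}

These are the two constructions in the Theorem. Indeed, a double cover
with trace zero module $\cO(-L)$ is given by an equation $z^2=s$ with
$s\in H^0(2L)$; its branch divisor is $s=0$ and its ramification divisor
is $z=0$. So (I) is the fiber product in A), and (II) is a tower as in
B), with $X_1$ given by $v^2=s_2$. Conversely, the second step of any
tower as in B) has equation $u^2=cs_1v$ for a global unit $c$ on $X_1$.
As $D_2\ne0$, we have $H^0(\cO_{X_1})=k\oplus H^0(-L_2)=k$, so $c$ can
be absorbed into $s_1$.

\begin{proposition}\label{equations}
Let $X$ be a normal surface. A morphism $\varphi\colon X\to W$ is a
Galois canonical cover with group $\ZZ_2\times\ZZ_2$ (respectively
$\ZZ_4$) if and only if it has the form \textup{(I)} (respectively
\textup{(II)}) with
\begin{equation}\label{conditions}
L_1+L_2\sim H-K\qquad\text{and}\qquad H^0(K+L_1)=H^0(K+L_2)=0 .
\end{equation}
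\end{proposition}

\begin{proof}
Suppose first that $\varphi$ has the form (I) or (II), with
$L_1+L_2\sim H-K$. The group $\ZZ_2\times\ZZ_2$ acts on (I) by
$(u,v)\mapsto(\pm u,\pm v)$, and $\ZZ_4$ acts on (II) by
$(u,v)\mapsto(\sqrt{-1}\,u,-v)$. The characters of $1,u,v,uv$ are
distinct, so the quotient is $W$. By adjunction
$\omega_X\cong\varphi^*\cO_W(K+L_1+L_2)\cong\varphi^*\cO_W(H)$, and
\eqref{split} gives
\[
h^0(\omega_X)=h^0(H)+h^0(K+L_2)+h^0(K+L_1)+h^0(K).
\]
Thus $\varphi$ is canonical exactly when the vanishings in
\eqref{conditions} hold.

It remains to show that a quadruple Galois canonical cover has the form
(I) or (II), according to its group, with $L_1+L_2\sim H-K$. Let $\psi$
be as in Lemma~\ref{pairing}.

We claim that $\psi$ is not a square in $G^*$. Suppose $\psi=\chi^2$.
Since $\chi^4=1$, we also have $\psi=\chi^{-2}$ and $\psi^2=1$. Let $x$,
$y$ generate $\cA_\chi$, $\cA_{\chi^{-1}}$ near an arbitrary point of
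$W$. By Lemma~\ref{pairing} both $x^2$ and $y^2$ generate $\cA_\psi$, so
$(x/y)^2$ is a unit of $\cO_W$. As $X$ is normal, $x/y$ lies in $\cA$,
and hence in $\cA_\psi$. Therefore $\cA_\psi\otimes\cA_\psi\to\cO_W$ is
surjective. This gives $2(K-H)\sim0$, a contradiction.

So, for either group, $\psi\ne1$ and there is a character $\beta\ne\psi$
of order $2$. Put $\alpha=\psi\beta$. Then
$G^*=\{1,\alpha,\beta,\psi\}$, with $\alpha^2=1$ if
$G=\ZZ_2\times\ZZ_2$ and $\alpha^2=\beta$ if $G=\ZZ_4$. Write
$\cA_\alpha=\cO_W(-L_1)$ and $\cA_\beta=\cO_W(-L_2)$, with local
generators $u$ and $v$. By Lemma~\ref{pairing}, $uv$ generates
$\cA_\psi\cong\cO_W(K-H)$. Hence $L_1+L_2\sim H-K$, and $1,u,v,uv$ is a
local basis of $\cA$. The multiplication maps
$\cA_\alpha^{\otimes2}\to\cA_{\alpha^2}$ and
$\cA_\beta^{\otimes2}\to\cO_W$ are nonzero, and define sections $s_1$
and $s_2$ for which (I) or (II) holds. These equations already define an
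algebra with basis $1,u,v,uv$, so there are no other relations.
\end{proof}

\begin{lemma}\label{reduced}
If a surface of the form \textup{(I)} or \textup{(II)} is normal, then
$D_1+D_2$ is reduced.
\end{lemma}

\begin{proof}
We have $(uv)^2=s_1s_2$ or $(uv)^2=s_1s_2v$. Suppose that $t^2$ divides
$s_1s_2$, where $t$ is a local equation of a curve on $W$. Then $uv/t$
is integral over $\cA$. It is not in $\cA$, since $uv$ is part of a
basis. This contradicts normality.
\end{proof}

\begin{theorem}\label{plane}
The Veronese surface has no quadruple Galois canonical cover. Those of
linear $\PP^2$ are the normal covers \textup{(I)} as in \textup{A.1} and
the normal covers \textup{(II)} as in \textup{B.1}.
\end{theorem}

\begin{proof}
On $\PP^2$, conditions \eqref{conditions} read
$\deg L_1+\deg L_2=\deg H+3$ and $\deg L_i\le2$. They hold if and only
if $\deg H=1$ and $\deg L_1=\deg L_2=2$. The degrees of $(D_1,D_2)$ are
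then $(4,4)$ in (I) and $(2,4)$ in (II). Now apply
Proposition~\ref{equations}.
\end{proof}

\section{The classification over smooth rational normal scrolls}

Now let $W=S(m-e,m)$. We first find the unordered pair $\{L_1,L_2\}$, by
an argument that does not depend on the group.

\begin{proposition}\label{pairs}
For a normal cover of the form \textup{(I)} or \textup{(II)}, conditions
\eqref{conditions} hold if and only if $\{L_1,L_2\}=\{M,N\}$ for one of
the following rows.
\[
\begin{array}{c|c|l|l||l|l}
 & e & M & N & 2M-N & 2N-M\\ \hline
1 & 0,1,2 & C_0+(m+1)f & 2C_0+(e+1)f & (2m-e+1)f     & 3C_0+(2e+1-m)f\\
2 & 0     & (m+1)f     & 3C_0+f      & -3C_0+(2m+1)f & 6C_0+(1-m)f\\
3 & 0     & (m+2)f     & 3C_0        & -3C_0+(2m+4)f & 6C_0-(m+2)f\\
4 & 0     & C_0+(m+2)f & 2C_0        & (2m+4)f       & 3C_0-(m+2)f
\end{array}
\]
(The last two columns are recorded for the next proof.)
\end{proposition}

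\begin{proof}
In each row $M+N=3C_0+(m+e+2)f=H-K$, and each of $K+M$ and $K+N$ has a
negative coefficient. So the rows satisfy \eqref{conditions}.

Conversely, assume \eqref{conditions}. By \eqref{half} and
Lemma~\ref{reduced}, each $L_i$ is represented by a $\QQ$-divisor with
coefficients in $[0,\frac12]$. Hence $L_i\cdot f\ge0$ and
$L_i\cdot C_0\ge-e/2$. Since $(L_1+L_2)\cdot f=3$, one of the $L_i$ is
$N=aC_0+bf$ with $a\in\{2,3\}$; the other is $M=H-K-N$. We have
$b-ae=N\cdot C_0\ge-e/2$, while $K+N=(a-2)C_0+(b-e-2)f$ is not
effective. Therefore
\begin{equation}\label{ineq}
\bigl(a-\tfrac12\bigr)e\ \le\ b\ \le\ e+1 .
\end{equation}
If $b=e+1$, this says $(2a-3)e\le2$, which gives row 1 for $a=2$ and row
2 for $a=3$. If $b\le e$, it forces $e=b=0$, which gives rows 3 and 4.
\end{proof}

\begin{theorem}\label{scroll}
The quadruple Galois canonical covers of smooth rational normal scrolls
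are the normal covers \textup{(I)} as in \textup{A.2.1--A.2.4} and the
normal covers \textup{(II)} as in \textup{B.2.1--B.2.3}.
\end{theorem}

\begin{proof}
By Propositions \ref{equations} and \ref{pairs} we only have to read off
$D_1$ and $D_2$ from the table.

Equations (I) are symmetric in the two indices, so we may take
$D_1\sim2M$ and $D_2\sim2N$. Rows 1--4 are then A.2.1--A.2.4.

In (II) the order matters. If $(L_1,L_2)=(M,N)$, then $D_1\sim2M-N$ and
$D_2\sim2N$. Since $D_1$ is effective, we are in row 1 or row 4. These
give B.2.1 and B.2.2.

If $(L_1,L_2)=(N,M)$, then $D_1\sim2N-M$ and $D_2\sim2M$, so we are in
row 1 or row 2. In both rows $D_1\cdot C_0=1-m-e$. As $D_1$ is reduced,
$D_1\cdot C_0\ge-e$. Hence $m=1$, so $e=0$ and $W=S(1,1)$. Row 1 gives
B.2.3. Row 2 gives $D_1\sim6C_0$ and $D_2\sim4f$, which is B.2.2 with
the names of the two rulings exchanged.

Conversely, every case in the statement has just been obtained from a
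row of the table, and the $D_i$ determine the $L_i$ by \eqref{half}. So
any normal cover in the list satisfies \eqref{conditions}, and
Proposition~\ref{equations} applies.
\end{proof}

This completes the proof of the Theorem. We end by noting that the
equations also give the examples of \cite{GP2}.

\begin{remark}
Take $D_1$, $D_2$ as in any row of the Theorem. The cover (I) or (II) is
a local complete intersection, and it is connected by \eqref{split}. By
the Jacobian criterion it is smooth over the complement of the singular
locus of $D_1+D_2$. So, by Serre's criterion and Lemma~\ref{reduced}, it
is a normal surface exactly when $D_1+D_2$ is reduced.

Now let the characteristic be $0$. All the classes in the Theorem are
base-point-free except $D_2\sim4C_0+6f$ on $\FF_2$. That class is the
sum of $C_0$ and the base-point-free class $3C_0+6f$, which has degree
$0$ on $C_0$. By Bertini's theorem we may therefore choose $D_1$ and
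$D_2$ smooth and transversal. Then (I) is smooth, and the only
singularities of (II) are the $A_1$ points $u^2=s_1v$ lying over
$D_1\cap D_2$. Thus every row is realized by a surface with canonical
singularities.
\end{remark}

\begin{thebibliography}{DNN}

\bibitem[AP]{AP} V. Alexeev and R. Pardini, \emph{Non-normal abelian
covers}, arXiv:1102.4184.

\bibitem[C]{C} F. Catanese, \emph{On the moduli spaces of surfaces of
general type}, J. Differential Geom. \textbf{19} (1984), 483--515.

\bibitem[DNN]{DNN} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu and
L. N\u{a}st\u{a}sescu, \emph{Frobenius algebras of corepresentations:
gradings}, arXiv:1307.7304.

\bibitem[DG]{DG} A. Doroth\'ee and F.J. Gallego, \emph{Abelian canonical
covers of minimal rational surfaces and $\mathbb F_1$ up to degree $8$},
arXiv:2609.35724.

\bibitem[DuG]{DuG} R. Du and Y. Gao, \emph{Canonical maps of surfaces
defined by abelian covers}, arXiv:1205.2439.

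\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{On varieties of
minimal degree (a centennial account)}, Proc. Sympos. Pure Math.
\textbf{46}, Part 1 (1987), 3--13.

\bibitem[GP1]{GP1} F.J. Gallego and B.P. Purnaprajna, \emph{On the
canonical ring of covers of surfaces of minimal degree}, Trans. Amer.
Math. Soc. \textbf{355} (2003), 2715--2732.

\bibitem[GP2]{GP2} F.J. Gallego and B.P. Purnaprajna,
\emph{Classification of quadruple Galois canonical covers I}, Trans.
Amer. Math. Soc. \textbf{360} (2008), 5489--5507. Our references are to
the version arXiv:math/0302045.

\bibitem[GP3]{GP3} F.J. Gallego and B.P. Purnaprajna,
\emph{Classification of quadruple Galois canonical covers, II},
J. Algebra \textbf{312} (2007); arXiv:math/0312174.

\bibitem[GP4]{GP4} F.J. Gallego and B.P. Purnaprajna, \emph{On the
bicanonical morphism of quadruple Galois canonical covers},
arXiv:1001.1128.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate
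Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[Ho1]{Ho1} E. Horikawa, \emph{Algebraic surfaces of general type
with small $c_1^2$, I}, Ann. of Math. (2) \textbf{104} (1976), 357--387.

\bibitem[Ho2]{Ho2} E. Horikawa, \emph{Algebraic surfaces of general type
with small $c_1^2$, III}, Invent. Math. \textbf{47} (1978), 209--248.

\bibitem[I]{I} D. Iacono, \emph{Local structure of abelian covers},
arXiv:math/0511700.

\bibitem[K]{K} K. Konno, \emph{Algebraic surfaces of general type with
$c_1^2=3p_g-6$}, Math. Ann. \textbf{290} (1991), 77--107.

\bibitem[M]{M} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem[P]{P} R. Pardini, \emph{Abelian covers of algebraic varieties},
J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\end{thebibliography}

\end{document}
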